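% Claude. Autonomous unpublished manuscript
\documentstyle{amsppt}
\magnification1200
\pagewidth{6.5 true in}
\pageheight{9.25 true in}
\NoBlackBoxes
\def\fp{{\frak p}}
\def\fn{{\frak n}}
\def\fb{{\frak b}}
\def\fc{{\frak c}}
\def\fe{{\frak e}}
\def\ff{{\frak f}}
\def\fP{{\frak P}}
\def\fA{{\frak A}}
\def\fB{{\frak B}}
\def\fM{{\frak M}}
\def\OS{{\Cal O}_S}
\def\E{{\Bbb E}\,}
\def\re{\operatorname{Re}}

\topmatter
\title
Lower bounds for moments of $L$-functions \\ of characters of fixed order
\endtitle

\abstract Let $K$ be any number field and $\ell\ge 3$ any integer. For every
real $k>\frac 12$ we prove a lower bound, of the order predicted by Keating and
Snaith, for the $2k$-th moment of central values of the $L$-functions of Hecke
characters of order $\ell$ over $K$. The result is unconditional, and $K$ need
not contain the $\ell$-th roots of unity. The main step is an asymptotic formula
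for the twisted first moment, with a power saving, over a positive proportion
of the family.
\endabstract
\endtopmatter

\document

\noindent The mean of $|\zeta(\tfrac 12+it)|^{2k}$ over $[0,T]$ is expected to
grow like $(\log T)^{k^2}$, and the random matrix models of Keating and Snaith
[14] give similar predictions for central values in families of $L$-functions.
In the classical families only the first few moments have been evaluated. Lower
bounds of the predicted order are more accessible. Rudnick and Soundararajan
[19] derived them from a knowledge of the first moment twisted by a short
Dirichlet polynomial, and their method was extended to real exponents by
Radziwi{\l}{\l} and Soundararajan [16] and by Heap and Soundararajan [10]. Its
scope is limited by the need for that first moment, which is unknown in some
very basic families.

The characters of a fixed order form such a family. Let $K$ be a number field,
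let $\ell\ge 3$, and let ${\Cal F}(X)$ be the set of Hecke characters of $K$ of
order $\ell$ whose conductor has norm at most $X$. The symmetry type should be
unitary, so that one expects
$$
\frac{1}{\#{\Cal F}(X)}\sum_{\chi\in{\Cal F}(X)}|L(\tfrac 12,\chi)|^{2k}
\sim C_{K,\ell,k}(\log X)^{k^2}. \tag{1}
$$
When $K$ contains the $\ell$-th roots of unity, metaplectic Eisenstein series
are available. They were used by Friedberg, Hoffstein and Lieman [7], and
twisted first and second moments have recently been found for cubic and quartic
characters in [4] and [3], and for every $\ell$, when $K$ contains the
$2\ell$-th roots of unity, by Diaconu, Ion, Pa{\c s}ol and Popa [5].

Much less is known over ${\Bbb Q}$. Baier and Young [1] evaluated the first
moment for $\ell=3$, and raised the problem of treating higher orders and other
fields. Gao and Zhao [8] obtained lower bounds of the order (1) for $\ell=3$,
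and for $\ell=4$ on the Lindel{\"o}f hypothesis; see also Hong [12] for the first
moment when $\ell=4$ or $6$, on GRH. For general $\ell$ the difficulty is that
the sum of $\chi(n)$ over the family is a character sum in ${\Bbb Q}(\mu_\ell)$
with conductor about $n^{\phi(\ell)}$. The standard estimates for it apply only
when $n$ is a small power of $X$, and the same is true of the sums of Gauss sums
on the other side of the functional equation. In this note we get around this
difficulty for every order and every field.

\proclaim{Theorem} Let $K$ be a number field, $\ell\ge 3$ an integer, and
$k>\frac 12$ a real number. Then for all large $X$
$$
\frac{1}{\#{\Cal F}(X)}\sum_{\chi\in{\Cal F}(X)}|L(\tfrac 12,\chi)|^{2k}
\gg_{K,\ell,k}(\log X)^{k^2}.
$$
\endproclaim

For example, if $\ell$ is any odd prime, then the sum of
$|L(\tfrac 12,\chi)|^{2k}$ over the primitive Dirichlet characters of order
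$\ell$ and conductor at most $X$ is $\gg X(\log X)^{k^2}$. We do not obtain
upper bounds or treat $k\le\frac 12$, and our formula (12) for the first moment
applies to a positive proportion of ${\Cal F}(X)$, not to all of it.

The proof starts from the fact that a positive proportion of the family
consists of products of many characters whose conductors have nearly equal
logarithms. On this part of the family the average of $\chi(\fn)$ behaves like a
high power of a short average $F(\fn)$, and we estimate two moments of $F$ as
$\fn$ varies. The P{\'o}lya-Vinogradov inequality in $K$ bounds a low moment,
and just fails to give what we need. Power reciprocity in $K(\mu_\ell)$ bounds a
very high moment with room to spare. Interpolating between them, we can average
Dirichlet series almost as long as the conductor. The dual sum is then so short
that any power saving in the average of the root numbers disposes of it.

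Factorable conductors were used to prove non-vanishing by Rohrlich [18] and by
Radziwi{\l}{\l} and Yang [17], and Lamzouri [15] used products of two primes to
find large values, to the right of the critical line, for characters of fixed
order. Our bound for the high moment is a large sieve inequality of the kind
introduced by Elliott [6], and our treatment of root numbers follows the use of
twisted multiplicativity by Heath-Brown and Patterson [11]. The truncated
exponentials which allow for real $k$ are taken from Harper [9] and from [10].

\demo{Proof of the Theorem} We will construct disjoint subsets ${\Cal B}$ of
${\Cal F}(X)$, called blocks, which together contain $\gg\#{\Cal F}(X)$
characters. Write $\langle\,\cdot\,\rangle$ for the average over a block. For a
suitable short Dirichlet polynomial $A(\chi)$ we put
$$
S_1:=\big\langle L(\tfrac 12,\chi)A(\chi)\big\rangle
\qquad\text{and}\qquad
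S_2:=\big\langle |A(\chi)|^{2k/(2k-1)}\big\rangle,
$$
and prove that, uniformly in the block,
$$
S_2\ll(\log X)^{k^2}\ll |S_1|. \tag{2}
$$
This suffices, since H{\"o}lder's inequality then gives
$$
\big\langle |L(\tfrac 12,\chi)|^{2k}\big\rangle
\ge\frac{|S_1|^{2k}}{S_2^{2k-1}}\gg(\log X)^{k^2}.
$$

We first fix some notation. Implied constants may depend on $K$, $\ell$, $k$ and
$\epsilon$. Let $M=K(\mu_\ell)\subset{\Bbb C}$ and $d=[M:K]$. Integral ideals of
$K$ are denoted by small gothic letters, those of $M$ by capitals, and the
absolute norm by $|\cdot|$.

We need two standard consequences of the functional equation and the convexity
bound (see Chapter 5 of [13]). In both, the character may be imprimitive. If
$\chi$ is a non-principal ray class character of $K$ modulo ${\frak q}$, and
$\Phi$ is a fixed smooth function of compact support in $(0,\infty)$, then for
$N\ge 1$
$$
\sum_{\fn}\chi(\fn)\Phi(|\fn|/N)\ll|{\frak q}|^{\frac 12+\epsilon}. \tag{3}
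$$
Also, there is a constant $0<c\le\frac 14$, depending only on $M$, such that for
every ray class character $\xi$ of $M$ modulo $\fM$ and every $x>0$
$$
\sum_{|\fA|\le x}\xi(\fA)=x\operatorname{Res}_{s=1}L(s,\xi)+O(|\fM|x^{1-c}).
\tag{4}
$$
We set
$$
\theta=\frac{c}{100d},\qquad C=\frac{4d+2}{c},\qquad\tau=\frac{\theta}{36C},
$$
fix an even integer $r\ge C/\tau$, and put $\delta=r^{-4}$.

Choose a finite set $S$ of prime ideals of $K$, containing the divisors of
$\ell$, such that the ring $\OS$ of $S$-integers is principal. For an ideal $\fn$
we let $n$ denote a generator of $\fn\OS$. Call $\fn$ {\it perfect} if its
valuation at each prime outside $S$ is a multiple of $\ell$. Uniformly in $\fc$
we have
$$
\#\{\fn:\ |\fn|\le N,\ \fn\fc\text{ is perfect}\}\ll N^{1/3}\qquad(N\ge 1),
\tag{5}
$$
because such an $\fn$ is an $\ell$-th power times one of boundedly many ideals.

For $\fA$ prime to $S$ let $(m/\fA)$ be the $\ell$-th power residue symbol of
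$M$, taken to be zero when $m$ and $\fA$ are not coprime. By the power
reciprocity law (Exercises 1 and 2 of [2]) there is an ideal $\fM_0$, whose prime
factors are the primes above $S$, such that
$$
\Big(\frac{m}{\alpha}\Big)=
\prod_{\fP\nmid\fM_0,\ \fP|m}\Big(\frac{\alpha}{\fP}\Big)^{\operatorname{ord}_{\fP}m}
\tag{6}
$$
for every non-zero $m\in\OS$ and every integer $\alpha\equiv 1\pmod{\fM_0}$ of $M$
prime to $m$. Hence $(n/\,\cdot\,)$ is a ray class character modulo $\fM_0\fn$.
By Kummer theory it is principal precisely when $n$ is an $\ell$-th power in $M$.
In that case $\fn$ is perfect, since no prime ideal outside $S$ ramifies in $M$.

By a {\it residue character} we mean a primitive character $\psi$ of
$(\OS/\ff\OS)^{\times}$ with $\psi^\ell=1$, where $\ff=\ff_\psi$ is square-free
and prime to $S$. It has one non-trivial component for each $\fp|\ff$. We call
$\psi$ {\it admissible} if it is trivial on $\OS^{\times}$. In that case
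$\fn\mapsto\psi(n)$ is a Hecke character, again denoted by $\psi$. It has
conductor $\ff$, is trivial at the infinite places, and equals $1$ at the primes
of $S$. The restrictions of residue characters to $\OS^\times$ generate a finite
group. So we may fix a finite set $T$ of primes outside $S$ such that any residue
character with modulus prime to $T$ becomes admissible on multiplication by one
supported on $T$.

If $\fp\notin S$ splits completely in $M$, then the primes $\fP|\fp$ give $d$
distinct characters $(\,\cdot\,/\fP)$ of order $\ell$ modulo $\fp$. We call these
{\it standard}. Let $g(\fp)$ be the number of standard characters modulo $\fp$,
and $b(\fp)$ the number of other residue characters modulo $\fp$. Both are at
most $\ell$, and we take them to be zero for $\fp\in S$. The residue characters
with only standard components are the $\chi_{\fA}=(\,\cdot\,/\fA)$, where $\fA$ is
prime to $S$ and the modulus $N_{M/K}\fA$ is square-free.

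We can now define the blocks. Let $\psi$ be an admissible character with no
standard component outside $T$, and let $\fe$ be the product of the primes which
divide $\ff_\psi$ or lie in $T$. For a large constant $C_0$, we require that
$$
|\fe|\le X^{\delta}\qquad\text{and}\qquad\sum_{\fp|\fe}\frac{1}{|\fp|}\le C_0.
\tag{7}
$$
For $1\le j\le r$ let $P_j$ be a power of $2$ with
$X^{1/r-(2j+1)\delta}\le P_j\le X^{1/r-2j\delta}$, and put
$Q=X/(2^r|\ff_\psi|P_1\cdots P_r)$. Then
$$
X^{1-3/r^2}\le P_j^r\le X\qquad\text{and}\qquad X^{1/r^2}\le Q\le X^{2/r^2}.
\tag{8}
$$
Let ${\Cal B}_0$ be the set of admissible $\chi_\fA$ with $|\fA|\le Q$ and $\fA$
prime to $\fe$. For $1\le j\le r$ let ${\Cal B}_j$ be the set of standard
characters $\chi_\fP$ with $P_j<|\fP|\le 2P_j$ which are admissible. These
include all those whose modulus splits completely in the finite extension of
$M$ generated by the $\ell$-th roots of the $S$-units, and so
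$\#{\Cal B}_j\asymp P_j/\log P_j$. The block attached to $\psi,P_1,\dots,P_r$ is
$$
{\Cal B}=\{\psi\chi_0\chi_1\cdots\chi_r:\ \chi_j\in{\Cal B}_j\text{ for }0\le j\le r\}.
$$
The factors have coprime conductors, and ${\Cal B}\subset{\Cal F}(X)$. The
product determines its factors: $\psi$ is made up of the components which are at
$T$ or are not standard, and the rest are distinguished by the size of their
moduli. It therefore also determines the $P_j$, and different blocks are
disjoint.

To describe averages over a block, let $Z(\fp)$ be independent random variables
as follows. If $\fp\in S$ then $Z(\fp)=1$. Otherwise $Z(\fp)$ takes each value in
$\mu_\ell$ with probability $\rho(\fp)/\ell$, and is zero with probability
$1-\rho(\fp)$. Here $\rho(\fp)=0$ if $\fp|\ff_\psi$, $\rho(\fp)=1$ for the other
primes dividing $\fe$, and $\rho(\fp)=(1+g(\fp)/|\fp|)^{-1}$ if $\fp\nmid\fe$.
Extend $Z$ to be completely multiplicative. We claim that
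$$
\#{\Cal B}_0\asymp Q,\qquad\text{and}\qquad
\langle\chi(\fn)\rangle=\E Z(\fn)+O(X^{-\delta})\quad\text{for }|\fn|\le X^\delta.
\tag{9}
$$

Indeed, let $U$ be a set of representatives for $\OS^\times$ modulo $\ell$-th
powers. Then
$$
\sum_{\chi_0\in{\Cal B}_0}\chi_0(\fn)=\frac{1}{\#U}\sum_{u\in U}
\sum_{|\fA|\le Q}\Big(\frac{un}{\fA}\Big),
$$
where $\fA$ is prime to $\fM_0\fe$ and has square-free relative norm. Let $\xi$ be
the character $(un/\,\cdot\,)$ modulo $\fM_0\fe\fn$. The Dirichlet series of the
inner sum is
$$
\prod_{g(\fp)\neq 0}\Big(1+\sum_{\fP|\fp}\frac{\xi(\fP)}{|\fp|^s}\Big)
=L(s,\xi)\sum_{a\ge 1}\frac{\lambda(a)}{a^s},
$$
and a comparison of Euler factors shows that $\sum|\lambda(a)|a^{-3/4}\ll 1$. By
(4), the inner sum is $Q$ times the residue of this series at $s=1$, with an error
$\ll|\fe\fn|^dQ^{1-c}\ll QX^{-\delta}$. The residue vanishes unless $un$ is an
$\ell$-th power in $M$, when it equals
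$\kappa\prod_{\fp|\fe\fn}(1+g(\fp)/|\fp|)^{-1}$ for a constant $\kappa>0$. If
$\fn$ is not perfect there is no such $u$. If $\fn$ is perfect we may take $n$ to
be an $\ell$-th power, so that the number of such $u$ is positive and independent
of $\fn$; moreover $\chi_j(\fn)=1$ for $j\ge 1$, and $\psi(\fn)$ is $1$ or $0$
according as $\fn$ is prime to $\ff_\psi$ or not. In view of (7), the case
$\fn=(1)$ gives the first part of (9), and dividing by it gives the second.

Let us check that the blocks fill a positive proportion of the family. A Hecke
character of order $\ell$ is tamely ramified outside $S$, and its restrictions
to the unit groups outside $S$ determine it up to boundedly many choices. The
usual upper bound for sums of non-negative multiplicative functions gives
$$
\#{\Cal F}(X)\ll\frac{X}{\log X}\prod_{|\fp|\le X}\Big(1+\frac{g(\fp)+b(\fp)}{|\fp|}\Big)
\ll X\prod_{|\fp|\le X}\Big(1+\frac{b(\fp)}{|\fp|}\Big),
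$$
since $\sum_{|\fp|\le X}g(\fp)/|\fp|=\log\log X+O(1)$. On the other hand, there
are $\asymp\log X$ choices for each $P_j$, so by (9) the blocks with a given
$\psi$ contain $\asymp X/|\ff_\psi|$ characters in all.

Now give the weight $1/|\ff|$ to each residue character with no standard
component whose modulus $\ff$ is composed of primes outside $T$ of norm at most
$X^{\delta/C_0}$. The total weight is
$\asymp_{C_0}\prod_{|\fp|\le X}(1+b(\fp)/|\fp|)$. The weighted means of
$\log|\ff|$ and of $\sum_{\fp|\ff}1/|\fp|$ are $O(\delta C_0^{-1}\log X)$ and
$O(1)$ respectively, with constants independent of $C_0$. If $C_0$ is large,
Markov's inequality shows that half of the weight is carried by characters which
satisfy (7) after being made admissible at $T$. Thus the blocks do contain
$\gg\#{\Cal F}(X)$ characters, and it remains to prove (2).

Let $h$ and $z$ be large constants, with $h$ an integer, and let $\eta>0$ be a
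small constant chosen after them. Put $x_j=X^{\eta e^{-j}}$, and let $J$ be the
last index with $x_J\ge z$. For $1\le j\le J$ let $I_j$ be the set of primes with
$x_j<|\fp|\le x_{j-1}$. As $z$ is large, $I_j$ does not meet $S$ and
$\sum_{\fp\in I_j}1/|\fp|\le 2$. With $e_H(w)=\sum_{0\le i\le H}w^i/i!$ we define
$$
D_j=\sum_{\fp\in I_j}\frac{\chi(\fp)}{\sqrt{|\fp|}},\qquad
A_j=e_{hj}\big((k-1)D_j+k\overline{D_j}\big),\qquad
A(\chi)=\prod_{j=1}^JA_j.
$$
Under the sign ${\Bbb E}$ the same letters denote these expressions with $Z$ in
place of $\chi$. By (7),
$$
\Lambda:=\exp\Big(k^2\sum_{x_J<|\fp|\le x_0}\frac{\rho(\fp)}{|\fp|}\Big)
\asymp(\log X)^{k^2}.
$$

We deal first with $S_2$. Fix $j$, and write $H=hj$. For $|w|\le H/10$ we have
$|e_H(w)-e^w|\le(e/10)^H$, and so
$$
|e_H(w)e^{-w}-1|\le e^{-H}. \tag{10}
$$
If $|D_j|\le H/(20k)$, this applies both to $A_j$ and to $e_H(kD_j)$. If
$|D_j|>H/(20k)$, then
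$|A_j|\le(20k|D_j|/H)^He^{H/10}\le(30k|D_j|/H)^H$. Fix an integer
$v\ge 2k/(2k-1)$. In either case
$$
|A_j|^{2k/(2k-1)}\le G_j:=(1+C_1e^{-H})|e_H(kD_j)|^2+(30k|D_j|/H)^{2vH},
$$
where $C_1$ depends only on $k$.

Since $\overline{\chi}(\fp)=\chi(\fp^{\ell-1})$, we may expand each of $A_j$ and
$G_j$ in the form $\sum a(\fc)\chi(\fc)$, with $|\fc|$ and $\sum|a(\fc)|$ at most
$x_{j-1}^{O(H)}$. Therefore $A$ and $\prod_jG_j$ have such expansions, with
$$
|\fc|\le X^{O(h\eta)}\qquad\text{and}\qquad\sum_{\fc}|a(\fc)|\le X^{O(h\eta)}.
\tag{11}
$$
The same expansions hold with $Z$ in place of $\chi$. For small $\eta$ it follows
from (9) that $S_2\le\prod_j\E G_j+o(1)$.

By Hoeffding's inequality, the random variable $|D_j|$ exceeds $y$ with
probability at most $4e^{-y^2/8}$. Hence the second term of $G_j$ has mean
$O(e^{-H})$, and so does $e^{a|D_j|}$ restricted to the event $|D_j|>H/(20k)$, for
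any fixed $a$. Using (10) off this event, and $|e_H(w)|\le e^{|w|}$ on it, we
find that
$$
\E G_j=\E e^{2k\re D_j}+O(e^{-H})
=\prod_{\fp\in I_j}\Big(1+\frac{k^2\rho(\fp)}{|\fp|}+O(|\fp|^{-\frac 32})\Big)
+O(e^{-hj}).
$$
Here we used $\E Z(\fp)=\E Z(\fp)^2=0$, which holds because $\ell\ge 3$. The
constants are independent of $h$, $z$ and $\eta$. Multiplying over $j$ gives
$S_2\ll\Lambda$, which is the first half of (2).

For $S_1$ we need the twisted first moment. We will show that for
$|\fc|\le X^{\delta/2}$
$$
\big\langle L(\tfrac 12,\chi)\chi(\fc)\big\rangle
=\sum_{\fn}\frac{\E Z(\fn\fc)}{\sqrt{|\fn|}}+O(X^{-\tau\delta/3}), \tag{12}
$$
the series being absolutely convergent by (5). Let $Y=X^{1-2\theta}$ and
$V(y)=\frac{1}{2\pi i}\int_{(1)}y^{-s}e^{s^2}\frac{ds}{s}$, so that
$V(y)=1+O(y)$ and $V$ decays faster than any power. A shift of contour gives
$$
L(\tfrac 12,\chi)=\sum_{\fn}\frac{\chi(\fn)}{\sqrt{|\fn|}}V\Big(\frac{|\fn|}{Y}\Big)
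-\frac{1}{2\pi i}\int_{(-1)}L(\tfrac 12+s,\chi)Y^se^{s^2}\frac{ds}{s}.
$$
In the integral we use the functional equation
$$
L(\tfrac 12+s,\chi)=W(\chi)|\ff_\chi|^{-s}\gamma(s)L(\tfrac 12-s,\overline{\chi}).
$$
Here $W(\chi)$ is the root number, while $\gamma(s)$ is the same for all
$\chi\in{\Cal B}$ and has polynomial growth on the line $\re s=-1$. On this line
the Dirichlet series for $L(\tfrac 12-s,\overline{\chi})$ converges absolutely.
The integral will therefore contribute $\ll X^{-3\theta}X/Y=X^{-\theta}$ to (12),
once we know that
$$
\big\langle W(\chi)\chi({\frak a})(|\ff_\chi|/X)^{1+it}\big\rangle\ll X^{-3\theta}
\tag{13}
$$
uniformly for all ideals ${\frak a}$ and all real $t$.

To prove (13) we fix $\chi_0$, put $m=\lceil 10\theta r\rceil$, and write
$\chi_1\cdots\chi_m=\chi_\fB$ and $\chi_{m+1}\cdots\chi_r=\chi_\fA$. Then
$|\fA|\le R_1:=\prod_{j>m}2P_j$ and $|\fB|\le R_2:=\prod_{j\le m}2P_j$. There are
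$\gg R_1X^{-\epsilon}$ choices for $\fA$ and $\gg R_2X^{-\epsilon}$ for $\fB$. By
(8), $R_1\ge X^{1/2}$ and $X^{9\theta}\le R_2\ll X^{11\theta}$. For admissible
characters with coprime conductors, the Chinese remainder theorem applied to the
Gauss sums gives
$$
W(\chi\chi')=W(\chi)W(\chi')\chi(\ff_{\chi'})\chi'(\ff_\chi).
$$
So the quantity averaged in (13) is the product of a function of $\fA$ and a
function of $\fB$, each bounded by $1$, and of
$$
\Xi_\fB(\fA):=\Big(\frac{b}{\fA}\Big)\chi_\fB(N_{M/K}\fA),
$$
where $\fb=N_{M/K}\fB$ and $b$ generates $\fb\OS$. This formula defines
$\Xi_\fB(\fA)$ for all $\fA$ prime to $S$. If $\alpha\equiv 1\pmod{\fM_0}$ is prime
to $\fb$, then by (6)
$$
\Xi_\fB((\alpha))=\prod_{\fP|\fb}\Big(\frac{\alpha}{\fP}\Big)
\prod_{\fP|\fB}\ \prod_{\sigma\in\operatorname{Gal}(M/K)}
\Big(\frac{\sigma\alpha}{\fP}\Big).
$$
In particular $\Xi_\fB$ is a ray class character modulo $\fM_0\fb$.

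Suppose that $\fB$ and $\fB'$ have different relative norms, say with $\fP|\fB$
and $\fP\nmid\fb'$. Take $\alpha$ to be a primitive root modulo $\fP$, and to be
$1$ modulo $\fM_0$ and modulo every other prime of $M$ dividing $\fb\fb'$. Then
$\Xi_{\fB'}((\alpha))=1$, whereas $\Xi_\fB((\alpha))=(\alpha/\fP)^2\neq 1$ since
$\ell\ge 3$. Thus, given $\fB$, the character $\Xi_\fB\overline{\Xi_{\fB'}}$ is
principal for only boundedly many $\fB'$. We now apply Cauchy's inequality in
$\fA$, extend the sum to all $\fA$ prime to $S$ with $|\fA|\le R_1$, and use (4).
The square of the modulus of the average over $\fA$ and $\fB$ is
$$
\ll\frac{X^\epsilon}{R_1R_2^2}\sum_{\fB,\fB'}
\Big|\sum_{|\fA|\le R_1}\Xi_\fB(\fA)\overline{\Xi_{\fB'}(\fA)}\Big|
\ll X^\epsilon\big(R_2^{-1}+R_2^{2d}R_1^{-c}\big)\ll X^{-9\theta+\epsilon},
$$
and (13) follows.

We are left with
$\sum_{\fn}\langle\chi(\fn\fc)\rangle|\fn|^{-1/2}V(|\fn|/Y)$. The terms with
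$|\fn|>X^{1-\theta}$ are negligible. By (9) and (5), those with
$|\fn|\le X^{\delta/2}$ give the main term of (12) with an error
$O(X^{-\delta/12})$. For the remaining terms, let $F_j(\fn)$ be the average of
$\chi_j(\fn\fc)$ over $\chi_j\in{\Cal B}_j$. Since the block is a product,
$$
|\langle\chi(\fn\fc)\rangle|\le\prod_{j=1}^r|F_j(\fn)|
\le\frac 1r\sum_{j=1}^r|F_j(\fn)|^r.
$$
Fix $j$ and $N$ with $X^{\delta/2}\le N\le X^{1-\theta}$. Write $F=F_j$ and
$P=P_j$, and put
$$
{\Cal M}(q)=\sum_{N<|\fn|\le 2N}|F(\fn)|^q.
$$
On splitting into dyadic ranges, we see that (12) will follow from
$$
{\Cal M}(r)\ll N^{\frac 12-\tau}X^\epsilon. \tag{14}
$$
We prove this by bounding ${\Cal M}(2s)$, for positive integers $s\le Cr$, in two
different ways.

For the first bound, majorize the range of $\fn$ by a smooth weight and expand
$|F(\fn)|^{2s}$ as an average over $2s$-tuples from ${\Cal B}_j$. Each tuple gives
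a ray class character of $K$ whose modulus has norm at most $(2P)^{2s}$. This
character can be principal only if no prime of $K$ occurs exactly once among the
$2s$ moduli, and the proportion of such tuples is $\ll P^{-s}X^\epsilon$. Applying
(3) to all the other tuples, we obtain
$$
{\Cal M}(2s)\ll(NP^{-s}+P^s)X^\epsilon. \tag{15}
$$

For the second bound, put $x=(2P)^s$ and write
$F(\fn)^s=\sum_{|\fA|\le x}\beta(\fA)(n/\fA)$. We have
$\sum|\beta(\fA)|\le 1$ and $|\beta(\fA)|\le s!/(\#{\Cal B}_j)^s$, so that
$\sum|\beta(\fA)|^2\ll X^\epsilon/x$. The character
$(n/\,\cdot\,)\overline{(n'/\,\cdot\,)}$ has a modulus of norm $\ll N^{2d}$, and
it is principal only if $\fn{\fn'}^{\ell-1}$ is perfect. Hence (4) and (5) show
that, for any complex numbers $w(\fn)$,
$$
\sum_{|\fA|\le x}\Big|\sum_{N<|\fn|\le 2N}w(\fn)\Big(\frac{n}{\fA}\Big)\Big|^2
\ll\big(xN^{\frac 13}+N^{2d+1}x^{1-c}\big)\sum_{\fn}|w(\fn)|^2,
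$$
where $\fA$ runs over all ideals prime to $S$. By duality and the definition of
$C$,
$$
{\Cal M}(2s)\ll N^{\frac 13}X^\epsilon\qquad\text{whenever }P^{2s}\ge N^C.
\tag{16}
$$

Now write $N=P^\nu$. If $C\nu\le r$ then (14) is immediate from (16). Otherwise,
by (8),
$$
\frac rC<\nu\le\frac{(1-\theta)r}{1-3/r^2}\le\Big(1-\frac{\theta}{2}\Big)r,
$$
and in particular $P\le N^{C/r}\le N^\tau$. Let $q_1$ and $q_2$ be the even
integers with $\nu-2<q_1\le\nu$ and $C\nu\le q_2<C\nu+2$. Then
${\Cal M}(q_1)\ll N^{1/2}PX^\epsilon$ by (15), and
${\Cal M}(q_2)\ll N^{1/3}X^\epsilon$ by (16). Further, $r=(1-t)q_1+tq_2$ with
$$
1>t\ge\frac{\theta r/2}{Cr+2}\ge\frac{\theta}{3C}=12\tau.
$$
By H{\"o}lder's inequality,
$$
{\Cal M}(r)\le{\Cal M}(q_1)^{1-t}{\Cal M}(q_2)^t
\ll N^{\frac 12-\frac t6}PX^\epsilon\le N^{\frac 12-\tau}X^\epsilon.
$$
This establishes (14), and with it (12).

Finally we insert the expansion (11) of $A$ into (12), taking $\eta$ small enough
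for the errors to total $o(1)$. Put
$L_j=\prod_{\fp\in I_j}(1-Z(\fp)/\sqrt{|\fp|})^{-1}$. By independence,
$$
S_1=\prod_{\fp\notin I_1\cup\dots\cup I_J}
\E\Big[\Big(1-\frac{Z(\fp)}{\sqrt{|\fp|}}\Big)^{-1}\Big]
\ \prod_{j=1}^J\E[L_jA_j]+o(1).
$$
Each factor of the first product is at least $1$, since $\E Z(\fp)^i\ge 0$ for all
$i$. As $|L_j|\ll e^{\re D_j}$, the argument used for $\E G_j$ gives
$$
\align
\E[L_jA_j]&=\E\big[L_j\exp\big((k-1)D_j+k\overline{D_j}\big)\big]+O(e^{-hj})\\
&=\prod_{\fp\in I_j}\Big(1+\frac{k^2\rho(\fp)}{|\fp|}+O(|\fp|^{-\frac 32})\Big)
+O(e^{-hj}),
\endalign
$$
again with constants independent of $h$, $z$ and $\eta$. When $h$ and $z$ are
large, the product of these quantities over $j$ has modulus $\gg\Lambda$. Thus
$|S_1|\gg(\log X)^{k^2}$, which completes the proof of (2) and of the Theorem.
\enddemo

\Refs
\widestnumber\key{19}

\ref\key 1 \by S. Baier and M. P. Young
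\paper Mean values with cubic characters
\jour J. Number Theory \vol 130 \yr 2010 \pages 879--903 \endref

\ref\key 2 \by J. W. S. Cassels and A. Fr{\"o}hlich (eds.)
\book Algebraic number theory \publ Academic Press \yr 1967 \endref

\ref\key 3 \by C. Castillo, A. de Faveri and A. Dunn
\paper Non-vanishing for quartic Hecke $L$-functions and ranks of elliptic curves
\paperinfo arXiv:2604.01316 \endref

\ref\key 4 \by C. David, A. de Faveri, A. Dunn and J. Stucky
\paper Non-vanishing for cubic Hecke $L$-functions
\paperinfo arXiv:2410.03048 \endref

\ref\key 5 \by A. Diaconu, B. Ion, V. Pa{\c s}ol and A. A. Popa
\paper On the second moment and non-vanishing of central values of Hecke
$L$-functions of $r$-th order characters
\paperinfo arXiv:2607.27131 \endref

\ref\key 6 \by P. D. T. A. Elliott \paper On the mean value of $f(p)$
\jour Proc. London Math. Soc. \vol 21 \yr 1970 \pages 28--96 \endref

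\ref\key 7 \by S. Friedberg, J. Hoffstein and D. Lieman
\paper Double Dirichlet series and the $n$-th order twists of Hecke $L$-series
\jour Math. Ann. \vol 327 \yr 2003 \pages 315--338 \endref

\ref\key 8 \by P. Gao and L. Zhao
\paper Bounds for moments of cubic and quartic Dirichlet $L$-functions
\paperinfo arXiv:2104.09909 \endref

\ref\key 9 \by A. J. Harper
\paper Sharp conditional bounds for moments of the Riemann zeta function
\paperinfo arXiv:1305.4618 \endref

\ref\key 10 \by W. Heap and K. Soundararajan
\paper Lower bounds for moments of zeta and $L$-functions revisited
\jour Mathematika \vol 68 \yr 2022 \pages 1--14 \endref

\ref\key 11 \by D. R. Heath-Brown and S. J. Patterson
\paper The distribution of Kummer sums at prime arguments
\jour J. Reine Angew. Math. \vol 310 \yr 1979 \pages 111--130 \endref

\ref\key 12 \by Z. Hong
\paper Improved first moments of primitive quartic and sextic Dirichlet
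$L$-functions \paperinfo arXiv:2611.01452 \endref

\ref\key 13 \by H. Iwaniec and E. Kowalski \book Analytic number theory
\publ Amer. Math. Soc. \yr 2004 \endref

\ref\key 14 \by J. P. Keating and N. C. Snaith
\paper Random matrix theory and $L$-functions at $s=1/2$
\jour Comm. Math. Phys. \vol 214 \yr 2000 \pages 91--110 \endref

\ref\key 15 \by Y. Lamzouri
\paper A note on large values of Dirichlet $L$-functions for characters of fixed
order at $1/2<\sigma\le 1$ \paperinfo arXiv:2606.09818 \endref

\ref\key 16 \by M. Radziwi{\l}{\l} and K. Soundararajan
\paper Continuous lower bounds for moments of zeta and $L$-functions
\jour Mathematika \vol 59 \yr 2013 \pages 119--128 \endref

\ref\key 17 \by M. Radziwi{\l}{\l} and L. Yang
\paper Non-vanishing of twists of $GL_4({\Bbb A}_{\Bbb Q})$ $L$-functions
\paperinfo arXiv:2304.09171 \endref

\ref\key 18 \by D. E. Rohrlich \paper Nonvanishing of $L$-functions for $GL(2)$
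\jour Invent. Math. \vol 97 \yr 1989 \pages 381--403 \endref

\ref\key 19 \by Z. Rudnick and K. Soundararajan
\paper Lower bounds for moments of $L$-functions
\jour Proc. Natl. Acad. Sci. USA \vol 102 \yr 2005 \pages 6837--6838 \endref

\endRefs
\enddocument
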